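\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\qedsymbol{$\blacksquare$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Linfty}{L_\infty}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Sfree}{S_{\mathrm{free}}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rel}[1]{\stackrel{#1}{\sim}}
\newcommand{\onto}{\twoheadrightarrow}
\renewcommand{\tilde}{\widetilde}

\title{Composing Relations of Quantum $\Linfty$ Algebras}
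\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Jurčo, Pulmann and Zika introduced relations of quantum $\Linfty$ algebras and composed them under an orthogonality assumption. We determine what happens without it. Apart from a vacuous case, which we describe, two relations compose for all interactions if and only if their kernels are orthogonal and have a non-degenerate sum. Up to non-linear isomorphism, orthogonality is replaced by the equality of two signatures. With no assumption, every chain of relations comes from one span of linear homotopy transfers. The composites so obtained are exactly all Lagrangian relations between algebras with isomorphic minimal models. We also solve the problem of lifting a relation to an orthogonal span, within the linear category.
\end{abstract}

\tableofcontents

\section{Introduction}

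A quantum $\Linfty$ algebra on a $(-1)$-shifted symplectic vector space $(V,\omega)$ is a formal action $S$ solving $\Delta e^{S/\hbar}=0$ \cite{Zwi93}. If the quadratic part of $S$ is non-degenerate on an isotropic subspace $I$, integration along $I$ produces an effective action on $I^\omega/I$. Working in a linear version of Ševera's category \cite{Sev02}, Jurčo, Pulmann and Zika \cite{JPZ25} used this operation to compare algebras on different spaces. They call a Lagrangian relation $L\colon U\to V$ a \emph{relation of quantum $\Linfty$ algebras}, written $S^U\rel{L}S^V$, if integrating $S^U$ along $\Ker L$ and $S^V$ along $\Ker L^T$ gives the same result.
\smallskip

To serve as morphisms, relations have to compose. Suppose that
\begin{equation}\label{eq:pair}
S^U\rel{L_1}S^V\rel{L_2}S^W ,\qquad I=\Ker L_1^T,\qquad \tilde I=\Ker L_2 .
\end{equation}
The concluding result of their paper \cite[Thm.~4.18]{JPZ25} says that $L_2\circ L_1$ is a relation provided $\omega(I,\tilde I)=0$. The remarks after it leave open how far this assumption can be weakened, strictly or up to homotopy. They also ask whether every relation comes from an orthogonal span, a problem which was expected to need a non-linear category.
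\smallskip

In this paper we settle these questions. Put
\begin{equation}\label{eq:J}
J=I+(\tilde I\cap I^\omega),\qquad \tilde J=\tilde I+(I\cap\tilde I^\omega),\qquad T\cong J^\omega/J\cong\tilde J^\omega/\tilde J .
\end{equation}
The integrals attached to $L_2\circ L_1$ exist exactly when $J$ and $\tilde J$ are non-degenerate, and they give two effective actions on $T$.
\begin{enumerate}
\item \textbf{The optimal hypothesis} (Theorem \ref{thm:strict}). Suppose that $T$ admits some non-zero action, for example that it contains a field of degree $0$. Then $L_2\circ L_1$ is a relation for all interactions if and only if $I\perp\tilde I$ and $I+\tilde I$ is non-degenerate. Otherwise composition fails in every homotopy class of interactions.
\item \textbf{Composition up to isomorphism} (Theorem \ref{thm:signature}). Whenever the two effective actions on $T$ exist, they are isomorphic if and only if the quadratic part of $S^V$ has the same signature on the degree $0$ parts of $J$ and $\tilde J$. No orthogonality is needed.
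\item \textbf{Composition with no hypothesis} (Theorems \ref{thm:glue} and \ref{thm:chain}). Every relation comes from an orthogonal span of linear reductions. All the algebras in a chain of relations are effective actions of a single algebra, and the resulting span has the same composite as the chain.
\item \textbf{All composites} (Theorem \ref{thm:all}). A Lagrangian relation between two quantum $\Linfty$ algebras is a composite of relations if and only if their minimal models are isomorphic. Two factors always suffice.
\end{enumerate}
So the statement one would like most, that relations always compose, is false. Even the existence of a relation is not transitive (Example \ref{ex:nontransitive}). Items 3 and 4 are what holds in its place.

\subsection{Content of the paper}
Section \ref{sec:prelim} recalls reductions and effective actions. Section \ref{sec:homotopy} treats homotopies, and shows that they can be lifted along one reduction while the effective action along another is kept fixed. In Section \ref{sec:two} we compose two relations, and in Section \ref{sec:spans} we construct spans. Two auxiliary proofs are in the appendix.

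\subsection{Related and future work}

\subsubsection{Orthogonal composition}
The positive half of item 1 is the argument of \cite[Thm.~4.18]{JPZ25}. That theorem is worded with orthogonality as its only hypothesis. Example \ref{ex:degenerate} shows that non-degeneracy of $I+\tilde I$ has to be added, and the theorem is indeed quoted with a non-degeneracy proviso in \cite[Sec.~6.1]{JPZ26}.

\subsubsection{Spans}
Jalali Farahani, Saemann and Wolf \cite{FSW23} connected quasi-isomorphic classical $\Linfty$ algebras by spans of homotopy transfers. The closest work to Section \ref{sec:spans} is \cite[Sec.~6]{JPZ26}, where spans of quantum actions with isomorphic effective actions are constructed using non-linear field redefinitions. Our legs are linear reductions, the effective actions along them are the given actions themselves, and the underlying Lagrangian relation can be prescribed. Shortening a chain to two steps is reminiscent of Weinstein's theorem on the Wehrheim--Woodward category \cite{Wei11}.

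\subsubsection{Homotopy transfer}
The facts on minimal models in Section \ref{ssec:minimal} are known in various forms \cite{Mne08,BM18,DJP19}, \cite[Sec.~5]{JPZ26}. We include proofs in the form we use. Our inductions on weight follow the usual method of lifting Maurer--Cartan elements along surjections \cite{Get09,Cos11}.

\subsubsection{Localization}
Consider the category of quantum $\Linfty$ algebras and reductions compatible with the actions, and invert all its morphisms. Theorem \ref{thm:all} determines the isomorphism classes of the resulting groupoid. We do not compute its automorphism groups.

\section{Reductions and Effective Actions}\label{sec:prelim}

We use the conventions of \cite{JPZ25}. Vector spaces are real, $\mathbb Z$-graded and finite-dimensional, and subspaces are graded. The form $\omega$ is antisymmetric and pairs $V_k$ with $V_{1-k}$.

\subsection{Non-Degenerate Reductions}

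A Lagrangian relation $U\to W$ is a Lagrangian subspace of $\overline U\times W$. Composites of these are Lagrangian, and we often omit the sign $\circ$. A \textbf{reduction} $p\colon V\onto R$ is a surjective Lagrangian relation. Its kernel $I$ is isotropic, and we regard $p$ as a linear map $I^\omega\to R$ which identifies $I^\omega/I$ with $R$. It satisfies $pp^T=1$. Every Lagrangian relation can be written as $b^Ta$ for two reductions with a common target. The pair $(a,b)$ is unique up to isomorphism and is called its \textbf{factorization cospan} \cite[Prop.~2.22]{JPZ25}. Every coisotropic subspace has an isotropic complement \cite[Prop.~2.13]{JPZ25}.

By a \textbf{dg space} we mean $(V,\omega)$ with a compatible differential $Q$, or equivalently with a quadratic function $\Sfree$ of degree $0$ such that $\{\Sfree,\Sfree\}=0$. The form
\[ s(v,v')=(-1)^{|v|}\omega(Qv,v') \]
is graded symmetric of degree $0$, with radical $\Ker Q=(\Im Q)^\omega$. An isotrope $I$, or a reduction with kernel $I$, is \textbf{non-degenerate} if $s|_I$ is. In that case \cite[Prop.~3.13]{JPZ25}
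\begin{equation}\label{eq:can}
V=R_I\oplus(I\oplus QI),\qquad R_I=(I\oplus QI)^\omega,\qquad I^\omega=R_I\oplus I,
\end{equation}
and the first decomposition is an orthogonal sum of two dg spaces, the second of them acyclic. A non-degenerate reduction $p\colon V\onto R$ identifies $R$ with $R_I$, so $R$ is a dg space. We denote the inclusion and projection given by \eqref{eq:can} by $\iota_p\colon R\to V$ and $\pi_p\colon V\to R$.

For a further reduction $c\colon R\onto T$, the sum $\Ker(cp)=I\oplus\iota_p(\Ker c)$ is $s$-orthogonal. Hence
\begin{equation}\label{eq:nd}
cp\text{ is non-degenerate}\iff c\text{ is non-degenerate}.
\end{equation}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item Every graded vector space $M$ is contained in a non-degenerate Lagrangian $K$ of some acyclic dg space $X(M)=K\oplus QK$.
\item In an acyclic dg space, every isotrope $M$ with $M\cap\Ker Q=0$ is contained in a non-degenerate Lagrangian.
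\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim take $K=M\oplus M^*$ and $X(M)=T^*[-1]K$. Let $\Sfree$ be the evaluation pairing, seen as a function on the base.

For the second, $\Lambda=\Ker Q=\Im Q$ is Lagrangian, and so is the image of $\Lambda\cap M^\omega$ in $M^\omega/M$. Choose a Lagrangian complement of this image and let $K\subset M^\omega$ be its preimage. Then $K\supset M$ is Lagrangian and $K\cap\Lambda\subset M\cap\Lambda=0$. Since $(K+\Lambda)^\omega=K\cap\Lambda$, the space $K$ is a complement of the radical of $s$.
\end{proof}

\subsection{Fiber Integrals}

An element of $\hbar^g\Sym^nV^*$ has \textbf{weight} $2g+n$. Let $\Oo V=\widehat{\Sym}(V^*)[[\hbar]]$, let $\Oo_wV$ be its part of weight $w$, and put $\Oo_{\ge w}=\prod_{w'\ge w}\Oo_{w'}$. Exponentials are taken in the larger algebra $\mathcal FV$ of \cite{JPZ25}, where negative powers of $\hbar$ are allowed and the weight is bounded below. The bracket has weight $-2$. The differential $D=\{\Sfree,-\}+\hbar\Delta$ preserves weight and satisfies
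\begin{equation}\label{eq:leibniz}
D(fg)=(Df)g+(-1)^{|f|}f\,Dg+(-1)^{|f|}\hbar\{f,g\}.
\end{equation}
For $A\in\Oo_{\ge3}V$ of degree $0$ put
\[ F(A)=\hbar\, e^{-A/\hbar}De^{A/\hbar}=DA+\tfrac12\{A,A\}. \]
We call $A$ an \textbf{interaction} if $F(A)=0$. A \textbf{quantum $\Linfty$ algebra} is an action $S=\Sfree+A$ with $A$ an interaction. \emph{Actions $S$ are considered up to additive constants in $\R[[\hbar]]$.} In \cite{JPZ25} these constants are absorbed into a non-zero linear half-density.

For a non-degenerate reduction $p\colon V\onto R$ with kernel $I$, let $P_p\colon\mathcal FV\to\mathcal FR$ be the Gaussian fiber integral, normalized by $P_p1=1$. We use the following facts, see \cite[Lemma~3.19, Prop.~3.23, Lemma~3.24, and the proof of Prop.~4.14]{JPZ25} and \cite[Ch.~2]{Cos11}.
\begin{itemize}
\item[(I1)] $P_p$ is $\R((\hbar))$-linear, preserves degree and weight, and commutes with $D$.
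\item[(I2)] $P_pf$ is computed by restricting $f$ to $I^\omega=\iota_p(R)\oplus I$ and contracting the variables along $I$ in pairs. The propagator is $\hbar$ times the non-degenerate form on $I^*$ inverse to $-s|_I$. In particular $P_p\pi_p^*=1$, and $P_p\equiv\iota_p^*$ modulo $\hbar$ on $\Oo V$.
\item[(I3)] $P_{cp}=P_cP_p$ for non-degenerate $c$ and $p$.
\item[(I4)] For any $A\in\Oo_{\ge3}V$ of degree $0$ and any $f\in\Oo V$, the series
\[ p_*A=\hbar\log P_pe^{A/\hbar},\qquad P_p^Af=e^{-p_*A/\hbar}\,P_p\big(fe^{A/\hbar}\big) \]
are sums over connected graphs, and so lie in $\Oo_{\ge3}R$ and $\Oo R$ respectively.
\end{itemize}
By (I1) we have $F(p_*A)=P_p^AF(A)$. Thus $p_*$ maps interactions to interactions, and we write $p_*S=\Sfree^R+p_*A$ for the \textbf{effective action}. In the other direction, $\pi_p^*$ is an algebra map commuting with $D$. It maps interactions to interactions, and $p_*\pi_p^*=1$.

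\begin{lemma}\label{lem:leading}
Let $w\ge3$, let $A\in\Oo_{\ge3}V$ have degree $0$, and let $B\in\Oo_{\ge w}V$.
\begin{enumerate}
\item Modulo $\Oo_{\ge w+1}$ we have $P^A_pB\equiv P_pB$. If $B$ has degree $0$, then also $p_*(A+B)\equiv p_*A+P_pB$ and $F(A+B)\equiv F(A)+DB$.
\item If $F(A)\in\Oo_{\ge w}$, then its component of weight $w$ is $D$-closed.
\item $P_p\colon\Oo_wV\to\Oo_wR$ is a surjective quasi-isomorphism, so its kernel is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because $A/\hbar$ and $B/\hbar$ have positive weight. The second is the lowest term of $D(F(A)e^{A/\hbar})=0$. For the third, filter $\Oo_w$ by powers of $\hbar$. The filtration is finite, and the graded pieces of $P_p$ are symmetric powers of the surjective quasi-isomorphism $\iota_p^*\colon V^*\to R^*$.
\end{proof}

\begin{definition}[{\cite[Def.~4.16]{JPZ25}}]
A Lagrangian relation $L\colon U\to W$ with factorization cospan $(a,b)$ is a \textbf{relation of quantum $\Linfty$ algebras}, $S^U\rel{L}S^W$, if $a$ and $b$ are non-degenerate and $a_*S^U=b_*S^W$.
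\end{definition}

\section{Homotopies and Minimal Models}\label{sec:homotopy}

\subsection{Homotopies}

\begin{definition}
A \textbf{homotopy} on a dg space $V$ is a family of interactions $A_t$ together with a \textbf{generator} $\xi_t\in\Oo_{\ge3}V$ of degree $-1$, both polynomial in $t$ in each weight, such that
\begin{equation}\label{eq:homotopy}
\hbar\,\partial_te^{A_t/\hbar}=D\big(\xi_te^{A_t/\hbar}\big),\qquad\text{equivalently}\qquad \partial_tA_t=D\xi_t-\{\xi_t,A_t\}.
\end{equation}
We write $\simeq$ for the equivalence relation generated by $A_0\simeq A_1$ and by adding constants. Two quantum $\Linfty$ algebras are \textbf{isomorphic} if some linear isomorphism of their dg spaces makes their interactions equivalent under $\simeq$.
\end{definition}

Equation \eqref{eq:homotopy} says that the half-density $e^{S_t/\hbar}\sqrt{dV}$ is carried along the Hamiltonian flow of $\xi_t$. An isomorphism is therefore a formal, in general non-linear, symplectic change of coordinates, as in \cite{DJP19}. We need three properties.

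\begin{itemize}
\item[(H1)] An interaction $A_0$ and any generator $\xi_t$ determine a unique homotopy. Indeed, the second equation in \eqref{eq:homotopy} can be solved uniquely weight by weight. By \eqref{eq:leibniz}, $\nu_t=De^{A_t/\hbar}$ then satisfies $\partial_t\nu_t=\hbar^{-1}(D\xi_t)\nu_t-\{\xi_t,\nu_t\}$. The right side raises weight and $\nu_0=0$, so $\nu_t=0$.
\item[(H2)] By (I1), $p_*A_t$ is a homotopy with generator $P_p^{A_t}\xi_t$. The map $\pi_p^*$ also preserves homotopies.
\item[(H3)] Keep $A_0$ fixed and add $\eta_t\in\Oo_{\ge w}$ to the generator. Modulo $\Oo_{\ge w+1}$, this changes $A_t$ by $\int_0^tD\eta_\tau\,d\tau$ and changes $P_p^{A_t}\xi_t$ by $P_p\eta_t$. This follows by counting weights as in Lemma \ref{lem:leading}.
\end{itemize}

The next proposition is the main tool for Theorem \ref{thm:all}.

\begin{prop}[Lifting with one leg fixed]\label{prop:lift}
Let $p\colon Y\onto U$ and $q\colon Y\onto W$ be non-degenerate reductions with $\iota_p(U)\cap\iota_q(W)=0$, and let $A$ be an interaction on $Y$. Every homotopy starting at $q_*A$ equals $q_*A_t$ for a homotopy $A_t$ with $A_0=A$ and $p_*A_t=p_*A$ for all $t$.
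\end{prop}
\begin{proof}
We claim that $(P_p,P_q)\colon\Oo_wY\to\Oo_wU\oplus\Oo_wW$ is surjective in degree $-1$. Since $U\oplus W$ embeds into $Y$, the map $(\iota_p^*,\iota_q^*)$ is surjective on $\Sym^n$ for $n\ge1$. There are no constants of degree $-1$. The claim now follows from (I2) by a finite induction on the power of $\hbar$.

Let $\zeta_t$ be the given generator. Start from $\xi_t=0$ and correct it in weights $3,4,\dots$, using (H3) and a linear right inverse of $(P_p,P_q)$, so that $P_p^{A_t}\xi_t=0$ and $P_q^{A_t}\xi_t=\zeta_t$. By (H2) and the uniqueness in (H1), $A_t$ has the required effective interactions.
\end{proof}

\subsection{Minimal Models}\label{ssec:minimal}

\begin{lemma}\label{lem:fibre}
Let $A,A'$ be interactions with $p_*A=p_*A'$ for some non-degenerate reduction $p$. Then $A\simeq A'$.
\end{lemma}
\begin{proof}
We construct a generator such that $A_0=A$, $P_p^{A_t}\xi_t=0$ and $A_1=A'$. Suppose that the last two equations hold modulo $\Oo_{\ge w}$; for $w=3$ take $\xi_t=0$. Subtract from $\xi_t$ the image under $\pi_p^*$ of the weight $w$ part of $P_p^{A_t}\xi_t$. By (H3), the first of the two equations now holds modulo $\Oo_{\ge w+1}$. Hence $p_*A_1\equiv p_*A=p_*A'$ modulo $\Oo_{\ge w+1}$.

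By Lemma \ref{lem:leading}, the weight $w$ part of $A'-A_1$ is a cocycle in $\Ker P_p$. It therefore equals $D\eta$ with $\eta\in\Ker P_p$ of weight $w$. Adding $\eta$ to $\xi_t$ completes the induction step.
\end{proof}

Let $H(V)=\Ker Q/\Im Q$. An isotropic complement $K$ of $\Ker Q$ is non-degenerate, $QK=\Im Q$, and $R_K$ is a complement of $\Im Q$ in $\Ker Q$. So $K$ defines a non-degenerate reduction $h_K\colon V\onto H(V)$, and $h_{K*}S$ is called a \textbf{minimal model} of $S$. The following lemma is proved in Appendix \ref{app:gauge}.

\begin{lemma}\label{lem:gauge}
For any two such complements and any interaction $A$, we have $h_{K*}A\simeq h_{K'*}A$.
\end{lemma}

\begin{cor}\label{cor:minimal}
\begin{enumerate}
\item For a non-degenerate reduction $p\colon V\onto R$, identify $H(R)$ with $H(V)$ using $\iota_p$. Then the minimal models of $S$ and $p_*S$ are equivalent under $\simeq$.
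\item Two interactions on one dg space are equivalent under $\simeq$ if and only if their minimal models are.
\end{enumerate}
\end{cor}
\begin{proof}
The first claim follows from (I3) and Lemma \ref{lem:gauge}, since $h_Kp=h_{K'}$ for $K'=\Ker p\oplus\iota_pK$. For the second, put $h=h_K$. Lemma \ref{lem:fibre} gives $A\simeq\pi_h^*h_*A$, and both $h_*$ and $\pi_h^*$ preserve $\simeq$.
\end{proof}

\section{Composing Two Relations}\label{sec:two}

\subsection{The Two Effective Actions}

Consider \eqref{eq:pair}. Write $L_1=r^Ta$, $L_2=b^T\tilde r$ and $\tilde rr^T=\tilde c^{\,T}c$ for the factorization cospans:
\[
\begin{tikzcd}[row sep=1.5em]
U\arrow[rd,"a"',two heads]\arrow[rr,"L_1",dashed] && V\arrow[ld,"r"',two heads]\arrow[rd,"\tilde r",two heads]\arrow[rr,"L_2",dashed] && W\arrow[ld,"b",two heads]\\
& R\arrow[rd,"c"',two heads] && \tilde R\arrow[ld,"\tilde c",two heads] &\\
&& T &&
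\end{tikzcd}
\]
Here $\Ker r=I$ and $\Ker\tilde r=\tilde I$. The square need not commute, and we denote its two sides by $m=cr$ and $\tilde m=\tilde c\tilde r$. Recall $J$ and $\tilde J$ from \eqref{eq:J}.

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item $\Ker m=J$ and $\Ker\tilde m=\tilde J$. The maps $m$ and $\tilde m$ agree on $J^\omega\cap\tilde J^\omega$.
\item If $I\perp\tilde I$, then $J=\tilde J=I+\tilde I$ and $m=\tilde m$.
\item The factorization cospan of $L_2L_1$ is $(ca,\tilde cb)$. Both legs are non-degenerate if and only if $J$ and $\tilde J$ are. In that case $(ca)_*S^U=m_*S^V$ and $(\tilde cb)_*S^W=\tilde m_*S^V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tilde c^{\,T}c=\tilde rr^T=\{(rv,\tilde rv)\mid v\in I^\omega\cap\tilde I^\omega\}$. Hence $\Ker c=r(\tilde I\cap I^\omega)$, which gives $\Ker m=J$. The case of $\tilde m$ is symmetric. The same formula shows that $crv=\tilde c\tilde rv$ for $v\in I^\omega\cap\tilde I^\omega$. This space is $J^\omega\cap\tilde J^\omega$, because $J+\tilde J=I+\tilde I$. The second claim follows from the first.

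Finally, $L_2L_1=(\tilde cb)^T(ca)$. By \eqref{eq:nd}, $ca$ is non-degenerate if and only if $c$ is, and this holds if and only if $cr$ is. Then $(ca)_*S^U=c_*a_*S^U=c_*r_*S^V$. The other leg is treated in the same way.
\end{proof}

\begin{example}[Orthogonality alone is not sufficient]\label{ex:degenerate}
Let $V=T^*[-1]\R^2$ with base coordinates $x,y$, and let $S^V=x^2$. The lines $I=\R(1,0)$ and $\tilde I=\R(1,1)$ in $V_0$ are non-degenerate and $\omega$-orthogonal. Let $r,\tilde r$ be the reductions along them, and take $S^U=r_*S^V$, $S^W=\tilde r_*S^V$, $L_1=r^T$, $L_2=\tilde r$. Then \eqref{eq:pair} holds, but $J=V_0$ is degenerate. So $L_2L_1$ is not a relation of quantum $\Linfty$ algebras.
\end{example}

\subsection{The Optimal Hypothesis}

There is one situation where the two effective actions agree for lack of any alternative.

\begin{definition}
A $(-1)$-shifted symplectic space is \textbf{void} if $S=0$ is the only quantum $\Linfty$ algebra on it.
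\end{definition}

Choose linear Darboux coordinates $x_1,\dots,x_d,\theta_1,\dots,\theta_d$ on $T$, with $x_i$ even and $|x_i|+|\theta_i|=-1$. The next lemma is proved in Appendix \ref{app:void}.

\begin{lemma}\label{lem:void}
The following are equivalent.
\begin{enumerate}
\item $T$ is not void.
\item Some non-constant monomial of degree $0$ omits one of the $\theta_i$.
\item There is a monomial $\xi_0$ of degree $-1$ such that $\Delta\xi_0$ is not constant.
\end{enumerate}
In particular, $T$ is not void if $T_0\neq0$.
\end{lemma}

Now fix dg spaces $U,V,W$ and Lagrangian relations $L_1,L_2$ such that \eqref{eq:pair} holds for the free actions. Every interaction $A$ on $V$ occurs in a triple \eqref{eq:pair}, with $A^U=\pi_a^*r_*A$ and $A^W=\pi_b^*\tilde r_*A$. By Lemma \ref{lem:two}, whether $L_2L_1$ is a relation from $S^U$ to $S^W$ depends only on $A$. If it is, we say that $L_1$ and $L_2$ \textbf{compose at} $A$.

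\begin{theorem}\label{thm:strict}
The relations $L_1$ and $L_2$ compose at every interaction if and only if one of the following holds:
\begin{itemize}
\item[(a)] $I\perp\tilde I$, and $I+\tilde I$ is non-degenerate;
\item[(b)] $J$ and $\tilde J$ are non-degenerate, and $T$ is void.
\end{itemize}
If neither holds, then for every interaction $A$ and every $n\ge0$ there is an interaction $A'\simeq A$, equal to $A$ modulo $\hbar^n$, at which they do not compose.
\end{theorem}
\begin{proof}
In case (a) the reductions $m$ and $\tilde m$ are equal and non-degenerate. In case (b) both effective actions vanish. In either case Lemma \ref{lem:two} shows that the relations compose.

Assume that neither holds. If the relations do not compose at $A$, take $A'=A$. Otherwise $J$ and $\tilde J$ are non-degenerate, $m$ and $\tilde m$ induce the same differential on $T$, and $m_*A-\tilde m_*A$ is constant. Since (a) and (b) fail, $I$ is not orthogonal to $\tilde I$ and $T$ is not void.

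\smallskip\noindent
\textbf{A quadratic function separating the two integrals.} Choose a homogeneous $j\in I$ such that the linear function $\ell=\omega(j,-)$ is non-zero on $\tilde I$. Then $\ell$ vanishes on $J^\omega$ but not on $\tilde J$. By (I2), $P_m(f\ell)=0$ for all $f$.

The propagator of $\tilde m$ is non-degenerate on $\tilde J^*$. So there is a homogeneous functional on $\tilde J$ whose contraction with $\ell|_{\tilde J}$ is $\hbar$. Extend it to a linear function $\ell'$ on $V$ which vanishes on $\iota_{\tilde m}(T)$. Then $\ell\ell'$ has degree $0$, and $P_{\tilde m}(\ell\ell')=\hbar$.

\smallskip\noindent
\textbf{The homotopy.} By Lemma \ref{lem:two}, there is a linear map $\pi\colon V\to T$ of degree $0$ which extends both $m\colon J^\omega\to T$ and $\tilde m\colon\tilde J^\omega\to T$. For $\xi_0$ as in Lemma \ref{lem:void}, put
\[ \xi=\hbar^n\,(\pi^*\xi_0)\,\ell\ell' . \]
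This element has degree $-1$ and is homogeneous of some weight $w\ge3$. The restriction of $\pi^*\xi_0$ to $\tilde J^\omega$ does not involve the variables along $\tilde J$. Therefore
\[ P_m\xi=0,\qquad P_{\tilde m}\xi=\hbar^{n+1}\xi_0 . \]
Let $A'$ be the end point of the homotopy with generator $\xi$ starting at $A$. By \eqref{eq:homotopy}, $A'\equiv A$ modulo $\hbar^n$, and $A'\equiv A+D\xi$ modulo $\Oo_{\ge w+1}$. Lemma \ref{lem:leading} and (I1) give
\[ m_*A'\equiv m_*A,\qquad \tilde m_*A'\equiv\tilde m_*A+\hbar^{n+1}\big(\{\Sfree^T,\xi_0\}+\hbar\Delta\xi_0\big)\pmod{\Oo_{\ge w+1}} . \]
Since $\Delta\xi_0$ is not constant, neither is $m_*A'-\tilde m_*A'$.
\end{proof}

\subsection{Composition up to Isomorphism}

For a subspace $E$ of a dg space, let $\sigma(E)$ be the number of positive squares minus the number of negative squares of the symmetric form $s$ on $E_0$.

\begin{theorem}\label{thm:signature}
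Assume \eqref{eq:pair}, and let $J$ and $\tilde J$ be non-degenerate. The effective actions of $S^U$ and $S^W$ on $T$ are isomorphic if and only if
\[ \sigma(J)=\sigma(\tilde J). \]
This holds, for example, if $I_0\perp\tilde I_1$ and $I_1\perp\tilde I_0$, or if $s$ is semidefinite on $V_0$.
\end{theorem}
\begin{proof}
The two effective actions are $m_*S^V$ and $\tilde m_*S^V$. Let $Q_T$ and $\tilde Q_T$ be their differentials, and choose isotropic complements $K$ of $\Ker Q_T$ and $\tilde K$ of $\Ker\tilde Q_T$. By \eqref{eq:can},
\[ \sigma(J)+\sigma(K)=\sigma(V)=\sigma(\tilde J)+\sigma(\tilde K). \]
The numbers $\sigma(K)$ and $\sigma(\tilde K)$ are the signatures of the two quadratic parts on $T_0$. Isomorphic algebras have linearly isomorphic quadratic parts, so the condition is necessary.

Conversely, let $\sigma(K)=\sigma(\tilde K)$. By Corollary \ref{cor:minimal}, both minimal models are equivalent under $\simeq$ to that of $S^V$ on $H=H(V)$. We have
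\[ (T,Q_T)\cong H\oplus K\oplus Q_TK,\qquad (T,\tilde Q_T)\cong H\oplus\tilde K\oplus\tilde Q_T\tilde K . \]
The equations $\dim T_k=\dim H_k+\dim K_k+\dim K_{k-1}$ determine all $\dim K_k$. Hence $K$ and $\tilde K$ have the same graded dimension. A non-degenerate graded symmetric form of degree $0$ pairs degrees $k$ and $-k$, so it is determined up to isometry by the graded dimension and the signature in degree $0$. Thus there is an isometry $g\colon K\to\tilde K$.

Extend $g$ by $Q_Tv\mapsto\tilde Q_Tgv$ and by the identity of $H$. This is an isomorphism of dg spaces, since the pairing of $Q_TK$ with $K$ is $\pm s$. It matches the minimal models up to $\simeq$. By Corollary \ref{cor:minimal}, it matches the interactions up to $\simeq$ as well.

In the first of the two examples $J_0=I_0+\tilde I_0=\tilde J_0$. In the second, $s$ is definite of the same sign on $J_0$ and $\tilde J_0$. These have equal dimensions, by the above count applied to \eqref{eq:can}.
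\end{proof}

\section{Spans of Quantum $\Linfty$ Algebras}\label{sec:spans}

\begin{definition}
A \textbf{span} from $S^U$ to $S^W$ is a quantum $\Linfty$ algebra $S^Y$ with non-degenerate reductions $p\colon Y\onto U$ and $q\colon Y\onto W$ such that $p_*S^Y=S^U$ and $q_*S^Y=S^W$. Its \textbf{composite} is the Lagrangian relation $qp^T$. It is \textbf{orthogonal} if $\Ker p\perp\Ker q$.
\end{definition}

A span is in particular a chain of two relations, $S^U\rel{p^T}S^Y\rel{q}S^W$.

\subsection{Orthogonal Spans}

The following theorem solves the problem posed in \cite[Rem.~4.20]{JPZ25}.

\begin{theorem}\label{thm:glue}
Let $S^U\rel{L}S^W$, with factorization cospan $a\colon U\onto R$, $b\colon W\onto R$. There is an orthogonal span $(S^Y,p,q)$ from $S^U$ to $S^W$ with $qp^T=L$ and $ap=bq$. It has $\dim Y=\dim U+\dim W-\dim R$, which is the least possible dimension of a span with composite $L$.
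\end{theorem}
\begin{proof}
\textbf{The linear span.} Use \eqref{eq:can} to write $U=R\oplus X_U$ and $W=R\oplus X_W$, so that $\Ker a\subset X_U$ and $\Ker b\subset X_W$ are non-degenerate Lagrangians. Put
\[ Y=R\oplus X_U\oplus X_W . \]
Let $p$ be the reduction along $\Ker b$ and $q$ the reduction along $\Ker a$. These kernels are orthogonal, $ap=bq$, and $qp^T=b^Ta=L$. For any span with composite $L$ we have $\Ker L=p(\Ker q\cap(\Ker p)^\omega)$. Hence $\dim Y=\dim W+2\dim\Ker q\ge\dim W+2\dim\Ker L$, and our $Y$ attains this bound.

\smallskip\noindent
\textbf{An acyclic complex.} Consider the chain map
\[ \Pi=(P_p,P_q)\colon\Oo_wY\to E_w=\{(f,g)\in\Oo_wU\oplus\Oo_wW\mid P_af=P_bg\}. \]
It is surjective, since $\pi_p^*f+\pi_q^*g-\pi_{ap}^*P_af$ is a preimage of $(f,g)$. The projection $E_w\to\Oo_wU$ is surjective with kernel $\Ker P_b$, so it is a quasi-isomorphism by Lemma \ref{lem:leading}. Its composite with $\Pi$ is the quasi-isomorphism $P_p$. Therefore $\Ker\Pi$ is acyclic.

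\smallskip\noindent
\textbf{The interaction.} Adjust a constant so that $a_*A^U=b_*A^W$ exactly. Suppose that $A\in\Oo_{\ge3}Y$ has degree $0$ and that
\begin{equation}\label{eq:induction}
A^U-p_*A,\qquad A^W-q_*A,\qquad F(A)\qquad\text{all lie in }\Oo_{\ge w}.
\end{equation}
For $w=3$ we can take $A=0$. We use Lemma \ref{lem:leading} throughout the induction step.

Let $f,g$ be the weight $w$ parts of the first two expressions. From $a_*A^U=b_*A^W$ and $a_*p_*A=b_*q_*A$ we get $P_af=P_bg$. Add to $A$ a preimage of $(f,g)$ under $\Pi$ of degree $0$. Now the first two expressions lie in $\Oo_{\ge w+1}$, and $F(A)$ is still in $\Oo_{\ge w}$.

Let $F_w$ be the weight $w$ part of $F(A)$, which is a cocycle. Modulo $\Oo_{\ge w+1}$,
\[ P_pF_w\equiv P_p^AF(A)=F(p_*A)\equiv F(A^U)=0, \]
and likewise $P_qF_w=0$. Hence $F_w=DB$ for some $B\in\Ker\Pi$ of degree $0$ and weight $w$. The element $A-B$ satisfies \eqref{eq:induction} with $w+1$ in place of $w$. The corrections made at step $w$ have weight $w$, so the process converges to an interaction with the required effective interactions.
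\end{proof}

\subsection{Chains of Relations}

We can now compose any number of relations, assuming neither orthogonality nor non-degeneracy of the composite.

\begin{theorem}\label{thm:chain}
Let $S^0\rel{L_1}S^1\rel{L_2}\cdots\rel{L_n}S^n$ be a chain of relations on spaces $V^0,\dots,V^n$. There is a quantum $\Linfty$ algebra $S^Y$ with non-degenerate reductions $p_j\colon Y\onto V^j$ such that
\[ p_{j*}S^Y=S^j\quad\text{for all }j,\qquad p_jp_i^T=L_j\circ\dots\circ L_{i+1}\quad\text{for all }i<j . \]
In particular, $L_n\circ\dots\circ L_1$ is the composite of a span from $S^0$ to $S^n$.
\end{theorem}
\begin{proof}
For $n=0$ take $Y=V^0$. Suppose that $S^Y$ and $p_0,\dots,p_{n-1}$ have been constructed, and let $(a,b)$ be the factorization cospan of $L_n$. Then $L_np_{n-1}=b^T(ap_{n-1})$ is a relation from $S^Y$ to $S^n$, by \eqref{eq:nd} and (I3). Theorem \ref{thm:glue} gives a span $(S^{Y'},p,q)$ from $S^Y$ to $S^n$ with $qp^T=L_np_{n-1}$.

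Put $p'_n=q$ and $p_j'=p_jp$ for $j<n$. The effective actions are as required. Since $pp^T=1$, we have $p_j'p_i'^T=p_jp_i^T$ for $j<n$. Finally, $p_n'p_i'^T=L_np_{n-1}p_i^T$.
\end{proof}

\begin{remark}
The dg space $Y$ and the reductions $p_j$ depend only on the $L_j$ and the free actions. By construction $a_jp_{j-1}=b_jp_j$, where $(a_j,b_j)$ is the factorization cospan of $L_j$. So every interaction on $Y$ induces a chain of relations, and every chain with these linear data arises in this way. Consequently, Theorem \ref{thm:strict} applied to $p_0^T$ and $p_n$ decides when a chain of any length composes for all interactions.
\end{remark}

\subsection{All Composites of Relations}

It remains to find which Lagrangian relations are composites. We begin with the linear part of the problem.

\begin{prop}\label{prop:linearspan}
Let $U$ and $W$ be dg spaces with a symplectic identification $H(U)=H(W)=H$, and let $L\colon U\to W$ be any Lagrangian relation. There are non-degenerate reductions $p\colon Y\onto U$ and $q\colon Y\onto W$, inducing the given differentials, such that
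\begin{enumerate}
\item $qp^T=L$,
\item $\iota_p(U)\cap\iota_q(W)=0$,
\item $\iota_p$ and $\iota_q$ induce the same map $H\to H(Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{The embeddings.} Write $U=H\oplus X_U$ and $W=H\oplus X_W$ with $X_U,X_W$ acyclic. By Lemma \ref{lem:linear} there is an acyclic dg space $X'$ with an injection $\beta\colon H\to QX'$ of degree $0$. Let $Y'=H\oplus X_U\oplus X_W\oplus X'$, and define
\[ \iota_U(h,x)=(h,x,0,0),\qquad \iota_W(h,x)=(h,0,x,\beta h). \]
Since $QX'$ is isotropic and consists of boundaries, these are symplectic quasi-isomorphisms inducing the same map on $H$. Their images meet only in $0$.

Let $\pi_U,\pi_W$ be the orthogonal projections onto the two images. They are adjoint to $\iota_U,\iota_W$, so $(\pi_U,\pi_W)\colon Y'\to U\times W$ is surjective. Choose a linear map $y'\colon L\to Y'$ of degree $0$ with $\pi_Uy'(u,w)=u$ and $\pi_Wy'(u,w)=w$.

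\smallskip\noindent
\textbf{Correcting the symplectic form.} As $L$ is Lagrangian, $\omega_U$ and $\omega_W$ pull back to the same form $\omega_L$ on $L$. Put $\vartheta=\omega_L-y'^*\omega$. Let $X''=X(L)=K\oplus QK$ be as in Lemma \ref{lem:linear}, so that $L\subset K$. The form $\omega$ pairs $K$ and $QK$ perfectly. Hence there is a map $\gamma\colon L\to QK$ of degree $0$ with $\omega(l,\gamma l')=\frac12\vartheta(l,l')$ for $l,l'\in L$. The map $z(l)=l+\gamma l\in X''$ satisfies $z^*\omega=\vartheta$, and $Qz$ is injective.

Put $Y=Y'\oplus X''$ and $y=y'+z\colon L\to Y$. Then $y^*\omega=\omega_L$.

\smallskip\noindent
\textbf{The reductions.} The orthogonal complement $\iota_U(U)^\omega\subset Y$ is an acyclic dg space. For $l=(u,w)\in L$, the vector $e(l)=y(l)-\iota_Uu$ lies in it. We have $e^*\omega=y^*\omega-\omega_L=0$. Moreover $Qe$ is injective, because its component in $X''$ is $Qz$.

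By Lemma \ref{lem:linear}, the isotrope $e(L)$ is contained in a non-degenerate Lagrangian $K_U$ of $\iota_U(U)^\omega$. Then $K_U\oplus QK_U=\iota_U(U)^\omega$. So reduction along $K_U$ gives a non-degenerate $p\colon Y\onto U$ with $\iota_p=\iota_U$, and $p(y(l))=u$. In the same way we obtain $q\colon Y\onto W$ with $\iota_q=\iota_W$ and $q(y(l))=w$. Thus $L\subset qp^T$. Both subspaces are Lagrangian, so they are equal.
\end{proof}

\begin{theorem}\label{thm:all}
Let $S^U$ and $S^W$ be quantum $\Linfty$ algebras, and let $L\colon U\to W$ be any Lagrangian relation. The following are equivalent.
\begin{enumerate}
\item $L$ is the composite of a chain of relations from $S^U$ to $S^W$.
\item $L$ is the composite of a span from $S^U$ to $S^W$.
\item The minimal models of $S^U$ and $S^W$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
A span is a chain, so the second condition implies the first. The first implies the third by Corollary \ref{cor:minimal}.

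Assume the third. Identify $H(U)=H(W)=H$ so that the two minimal models are equivalent under $\simeq$, and take $Y,p,q$ from Proposition \ref{prop:linearspan}. The interaction $A=\pi_p^*A^U$ satisfies $p_*A=A^U$. By Corollary \ref{cor:minimal} and item 3 of the proposition, the minimal models of $q_*A$, $A$, $A^U$ and $A^W$ are all equivalent under $\simeq$ as interactions on $H$. Hence $q_*A\simeq A^W$, by the same corollary.

So, up to constants, $q_*A$ is joined to $A^W$ by finitely many homotopies. By item 2 of Proposition \ref{prop:linearspan}, we can lift them one after another using Proposition \ref{prop:lift}. This yields an interaction $A^Y$ with $p_*A^Y=A^U$ and $q_*A^Y=A^W$ up to a constant.
\end{proof}

Thus the smallest category which contains the relations of quantum $\Linfty$ algebras, and composes them as Lagrangian relations, is completely determined. Its morphisms from $S^U$ to $S^W$ are all Lagrangian relations $U\to W$ if the minimal models are isomorphic, and there are none otherwise.

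\subsubsection{Examples}

\begin{example}[Two factors are needed]\label{ex:nontransitive}
On $T^*[-1]\R$ with $Q=0$, the generator $x^2\theta$ joins $S=0$ to an action $S'=\pm2\hbar x+\cdots$. By Theorem \ref{thm:all}, a chain of two relations connects them. When $Q=0$ the only non-degenerate isotrope is $0$, so a single relation would be a linear isomorphism taking $0$ to $S'$. There is none.
\end{example}

\begin{example}[The signature obstruction occurs]
The actions $x^2$ and $-x^2$ on $T^*[-1]\R$ both have the point as their minimal model. So the identity relation is the composite of a span between them. For this span $J=\Ker p$ and $\tilde J=\Ker q$ are non-degenerate, and the two effective actions on $T$ are $x^2$ and $-x^2$. They are not isomorphic.
\end{example}

\begin{example}[Accidental equalities]
Let $S$ be any quantum $\Linfty$ algebra on $U\ne0$. Apply the proof of Theorem \ref{thm:all} with $S^U=S^W=S$ and $L$ the identity. The resulting relations $p^T$ and $q$ compose, with $m=p$ and $\tilde m=q$. These reductions are different, since $\iota_p(U)\cap\iota_q(U)=0$, and so the span is not orthogonal by Lemma \ref{lem:two}. Hence every action on a non-zero space occurs in an ``accidental'' equality of the kind asked about in \cite[Rem.~4.19]{JPZ25}. By Theorem \ref{thm:strict}, unless $U$ is void, this equality can be destroyed by a homotopy of arbitrarily high order in $\hbar$.
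\end{example}

\appendix
\section{Appendix}

\subsection{Changing the Complement}\label{app:gauge}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
Put $Z=\Ker Q$ and $B=\Im Q$. There is a unique linear map
\[ u\colon R_K\oplus K\oplus B\longrightarrow R_{K'}\oplus K'\oplus B \]
which respects the three summands and induces the identity on $Z/B$, $V/Z$ and $B$. It is an automorphism of the dg space $V$, and $h_{K'}u=h_K$. Hence $h_{K'*}A=h_{K*}(u^*A)$, and by (H2) it suffices to prove $u^*A\simeq A$.

The operator $N=\log u$ maps $V\to Z\to B\to0$. So $u_t=e^{tN}$ is a polynomial family of automorphisms of the dg space $V$. We have $\partial_tu_t^*f=\{\chi,u_t^*f\}$ for a quadratic function $\chi$ of degree $-1$, whose bilinear form is $\omega(N-,-)$ up to signs and normalization. Since $u_t$ preserves $\Sfree$, we get $\{\Sfree,\chi\}=0$. Since $\omega(NZ,Z)=0$, the function $\chi$ vanishes on $R_K$.

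The restriction $\Sym^2V^*\to\Sym^2R_K^*$ is a quasi-isomorphism. Therefore $\chi=\{\Sfree,\eta\}$ with $\eta$ quadratic of degree $-2$. The constant $\Delta\eta$ vanishes for degree reasons, so $\chi=D\eta$.

Put $A_t=u_t^*A$ and $\mu=e^{A_t/\hbar}$, so that $D\mu=0$. By \eqref{eq:leibniz},
\[ D(\eta\mu)=\chi\mu+\{\eta,A_t\}\mu,\qquad D(\chi\mu)=-\hbar\{\chi,\mu\}=-\hbar\,\partial_t\mu . \]
Applying $D$ to the first equation gives $\hbar\,\partial_t\mu=D(\{\eta,A_t\}\mu)$. Thus $A_t$ is a homotopy with generator $\{\eta,A_t\}\in\Oo_{\ge3}V$.
\end{proof}

\subsection{Void Spaces}\label{app:void}

\begin{proof}[Proof of Lemma \ref{lem:void}]
In Darboux coordinates $\Delta=\sum_i\pm\partial_{x_i}\partial_{\theta_i}$.

Assume 2, and let $f$ be a non-constant monomial of degree $0$ which omits $\theta_i$. Put $\xi_0=x_i\theta_if$. The part of $\Delta\xi_0$ not containing $\theta_i$ is $\pm\partial_{x_i}(x_if)$, a non-zero multiple of $f$. This proves 3.

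Assume 3. Then $\xi_0$ has weight at least $3$. For $\Sfree=0$, the homotopy with generator $\xi_0$ joins $0$ to an interaction whose lowest term is $\hbar\Delta\xi_0$. This proves 1.

Finally, suppose that 2 fails, and let $S\ne0$ be a quantum $\Linfty$ algebra on $T$ without constant term. Then $d\ge1$ and $S=f(x,\hbar)\,\theta_1\cdots\theta_d$. The terms $\{S,S\}$ and $\hbar\Delta S$ of the master equation have different orders in the $\theta$'s, namely $2d-1$ and $d-1$. So $\Delta S=0$, which means that $f$ does not depend on $x$. As $S$ has degree $0$, the odd integers $|\theta_i|$ sum to zero. Hence there are $i,j$ with $|\theta_i|\ge1$ and $|\theta_j|\le-1$, that is, $|x_i|\le-2$ and $|x_j|\ge0$. The monomial $x_i^{|x_j|}x_j^{-|x_i|}$ is non-constant, has degree $0$ and omits every $\theta$. This contradiction shows that 1 implies 2.

If $T_0\neq0$, some $x_i$ has degree $0$, and it is a monomial as in 2.
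\end{proof}

\end{document}
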